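\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\sect}[1]{\vskip 4mm\noindent{\bf #1}\vskip 2mm}
\newcommand{\subs}[1]{\vskip 3mm\noindent{\it #1}\vskip 1mm}
\newcommand{\lem}[1]{\vskip 2mm\noindent{\bf Lemma #1.}}
\newcommand{\pf}{\vskip 1mm\noindent{\it Proof. }}
\newcommand{\done}{\hfill$\square$\vskip 2mm}

\begin{document}

\title{Born's rule without the projector axiom.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Auff\`eves and Grangier derive Born's rule from three physical axioms on contexts and modalities, and from a fourth axiom which represents modalities by projectors in a Hilbert space. We replace the fourth axiom by two conditions on a compact group of context changes: changes can be made continuously, two modalities at a time, and every continuous evolution has a stationary context. For $N\geq4$ mutually exclusive modalities we classify the resulting theories. They are products of spaces of complex, quaternionic or even-rank real projectors, and Born's rule holds in each of them. For $N\geq3$ the group has dimension at least $N^2-1$, and equality characterizes ordinary quantum mechanics. We assume no vector space, no convex state space, no spectral decomposition, and no continuity or symmetry of the probabilities. An explicit example shows that the three physical axioms alone do not imply Born's rule.
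\end{abstract}

\maketitle

\sect{1. Introduction.}

Gleason's theorem \cite{gleason} gives Born's rule once measurement outcomes have been represented by projectors. It does not explain why they should be so represented. In the ``contexts, systems and modalities'' approach, Auff\`eves and Grangier \cite{AG15} start from three physical axioms, and add the projectors as a fourth axiom supported by a heuristic argument. They later argued for it as an inference to the best explanation \cite{AG20}, and used Uhlhorn's theorem to dispense with a separate hypothesis of unitarity \cite{AG22}. In these derivations the Hilbert space remains an input.

Here we derive it. We first give the physical axioms a precise form. Let $X$ be the set of modalities of a system, two modalities being identified when they follow from each other with certainty. Let $p(y|x)\in[0,1]$ be the probability of finding $y$ after $x$. Writing it as a function of $x$ and $y$ alone is the non-contextuality hypothesis of \cite{AG15}, which we keep. We call $x$ and $y$ {\it exclusive} if $p(y|x)=p(x|y)=0$.

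\begin{itemize}
\item {\bf Axiom 1} (certainty): $p(y|x)=1$ if and only if $y=x$.

\item {\bf Axiom 2} (quantization): There is an integer $N\geq2$ such that the contexts are exactly the ordered lists $(v_1,\dots,v_N)$ of $N$ mutually exclusive modalities. Every modality occurs in some context, and $\sum_jp(v_j|x)=1$ for every modality $x$ and every context.

\item {\bf Axiom 3} (context changes): A compact connected Lie group $G$ acts faithfully on $X$ and maps contexts to contexts. The action is continuous, in the sense that the stabilizer of each modality is closed.
\end{itemize}

We refer to the $N$ positions in a context as its {\it places}. The projector axiom is replaced by the following two assumptions.

\begin{itemize}
\item {\bf Assumption A} (two modalities at a time):

(a) Any two contexts are joined by a finite chain of contexts, in which consecutive terms differ in at most two places.

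(b) If two contexts differ in only two places, there is a path $g_t$ in $G$ with $g_0=1$, such that $g_1$ maps the first context to the second, and every $g_t$ fixes the other $N-2$ modalities.

\item {\bf Assumption B} (stationarity): For every one-parameter subgroup of $G$, there is a context whose modalities are all fixed by this subgroup.
\end{itemize}

Both hold in ordinary Quantum Mechanics (QM), with $G=PU(N)$. Assumption A then says that an interferometer can be assembled from two-mode elements \cite{reck}. Its part (b) sharpens the requirement in \cite{AG15} that relabellings be continuously connected to the identity. Assumption B says that every evolution has an energy basis.

For $N\geq4$ we prove that these hypotheses force modalities to be projectors and context changes to be unitary (Theorem 1), and that Born's rule follows (Theorem 2). For $N\geq3$, ordinary QM is the unique theory with the fewest independent context changes (Theorem 3).

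Let us compare this with other derivations of Hilbert space. Axioms 1 and 2 are a variant, without symmetry of $p$, of Mielnik's transition probability spaces \cite{mielnik}. Landsman \cite{landsman} characterizes QM among such spaces by postulating, with other conditions, that two distinct non-superselected states span a Bloch sphere. Vetterlein \cite{vetterlein} obtains Hermitian spaces from symmetries that connect two {\it arbitrary} points while fixing everything orthogonal to both. Assumption A(b) concerns only changes within a pair of places of a context.

The closest result is due to Barnum and Hilgert \cite{BH}, who improved a theorem of Barnum, M\"uller and Ududec \cite{BMU}. They start from a finite-dimensional convex state space. They assume that its symmetries are transitive on ordered frames, and that it is {\it spectral}, i.e.\ that every state is a mixture of perfectly distinguishable pure states. They obtain simple Euclidean Jordan algebras and simplices, and then complex QM from the observability of energy. An alternative to spectrality is homogeneity of the cone of states \cite{BUW}.

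Our assumptions A and B are related to the symmetry and energy conditions of \cite{BH,BMU}, although they are not the same. The gain is that we use no convex or linear structure on states, and no counterpart of spectrality or of cone homogeneity. The classification accordingly contains theories that are not spectral. Section 2 constructs the projectors, Section 3 derives Born's rule, and Section 4 shows by examples what fails when hypotheses are dropped.

\sect{2. Projectors without a Hilbert space postulate.}

Let $\F$ be $\R$, $\C$ or the quaternions $\Q$, and let $r\geq1$ be an integer, which is even if $\F=\R$. We write $X(\F,r)$ for the set of orthogonal projectors of rank $r$ in $\F^{Nr}$. We write $G(\F,r)$ for $SO(Nr)$, $SU(Nr)$ or $Sp(Nr)$ respectively, divided by its center and acting by conjugation.

\begin{itemize}
\item {\bf Theorem 1 (projectors and unitary transforms)}: Let $N\geq4$, and suppose that Axioms 1--3 and Assumptions A and B hold. Then there are such pairs $(\F_a,r_a)$, $a=1,\dots,m$, an isomorphism $G\simeq\prod_aG(\F_a,r_a)$, and a $G$-equivariant bijection
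$$X\to\prod_aX(\F_a,r_a),\qquad x\mapsto(P_x^a)_a .$$
A list $(v_1,\dots,v_N)$ is a context if and only if $\sum_jP^a_{v_j}=1$ for every $a$.
\end{itemize}

The proof takes the rest of this section. We attach to each root of $G$ the set of places that it moves, show that this set has zero or two elements, and then build coordinates in which the roots become classical. Throughout, $i,j,k,l$ denote distinct places.

\subs{Two consequences of quantization}

Fix a context $e=(e_1,\dots,e_N)$. Let $K_i$ be the stabilizer of $e_i$, and $H=\bigcap_iK_i$. For a set $S$ of places let $L_S=\bigcap_{i\notin S}K_i$. Gothic letters denote Lie algebras, and a superscript $0$ denotes the identity component. By Assumption A, $G$ is transitive on contexts. Since a reordered context is a context, $G$ is also transitive on $X$.

If $x$ is exclusive with $e_j$ for all $j\neq i$, then $p(e_i|x)=1$, and so $x=e_i$. In particular $L_{\{i\}}=H$. The second consequence rests on a pasting property familiar from test spaces \cite{wilce}.

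\lem{1} If $S$ and $S'$ are disjoint, then $\fl_S+\fl_{S'}$ is a Lie subalgebra of $\g$.

\pf Let $c,c',c''$ be contexts, such that $c'$ differs from $c$ only on $S$, and $c''$ differs from $c$ only on $S'$. For $j\in S'$, comparing the normalizations in $c$ and $c'$ gives
$$\sum_{i\in S}p(c'_i|c''_j)=\sum_{i\in S}p(c_i|c''_j)=0 .$$
In the same way $p(c''_j|c'_i)=0$. By Axiom 2, the list equal to $c'$ on $S$, to $c''$ on $S'$ and to $c$ elsewhere is a context.

Take $g\in L_S$ and $h\in L_{S'}$, and apply this to $c=he$, $c'=hge$, $c''=e$. The new context equals $hge$ on $S$ and $e$ elsewhere. By transitivity it is $g'e$ for some $g'\in L_S$, and then $g'^{-1}hg\in L_{S'}$. Thus $L_{S'}L_S\subset L_SL_{S'}$, so $L_SL_{S'}$ is a compact subgroup. It is an orbit of $L_S\times L_{S'}$, so its tangent space at the identity is $\fl_S+\fl_{S'}$.\done

\subs{The support of a root}

Apply Assumption B to a one-parameter subgroup that is dense in a maximal torus. By transitivity, $H$ contains a maximal torus $T$ of $G$. A normal subgroup of $G$ contained in $H$ fixes every context, so it is trivial. Hence $G$ has trivial center and is semisimple, and $\h$ contains no nonzero ideal of $\g$.

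Let $\Phi$ be the root system of $G$, with an invariant scalar product, and let $\g_\alpha$ be the root spaces. We use the following standard facts \cite{lie}.
\begin{itemize}
\item A subalgebra containing the Lie algebra of $T$ is determined by the root spaces in its complexification. One has $[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$ when $\alpha+\beta\in\Phi$.
\item The numbers $2\ip\alpha\beta/|\beta|^2$ are integers. If $\alpha\neq\pm\beta$ and $\ip\alpha\beta>0$, then $\alpha-\beta\in\Phi$ and $2\ip\alpha\beta\geq|\alpha||\beta|$. In case of equality, $|\alpha|=|\beta|$.
\item The Weyl group of a compact connected group is generated by the reflections in its roots. If the center is trivial, the root system determines the group.
\end{itemize}

Define the {\it support} of a root by
$$s(\alpha)=\{i:\ \g_\alpha\not\subset\kk_i\otimes\C\}.$$
Then $s(-\alpha)=s(\alpha)$, and $\alpha$ is a root of $L_S^0$ exactly when $s(\alpha)\subset S$. Since $L_{\{i\}}=H$, no support has exactly one element. If $\alpha+\beta$ is a root, then
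\begin{equation}
s(\alpha)\,\triangle\,s(\beta)\subset s(\alpha+\beta)\subset s(\alpha)\cup s(\beta),
\label{supp}
\end{equation}
where $\triangle$ is the symmetric difference. Indeed $\kk_i$ is a subalgebra, so if it contains two of the roots $\alpha,\beta,\alpha+\beta$, it contains the third.

Suppose that $s(\alpha)$ and $s(\beta)$ are nonempty and disjoint. If $\alpha\pm\beta$ were a root, its support would be their union by (\ref{supp}), but would lie in one of them by Lemma 1. Therefore $\alpha\pm\beta$ are not roots, and $\ip\alpha\beta=0$.

Let $\Phi_0$ be the set of roots with empty support, and $\Psi_{ij}$ the set of roots with support $\{i,j\}$. Put $\Psi_i=\bigcup_j\Psi_{ij}$ and $\Psi=\bigcup_i\Psi_i$. We have just seen that $\Psi_{ij}\perp\Psi_{kl}$.

Call $w$ an {\it $(ij)$-exchange} if it is a product of reflections in roots of $\Psi_{ij}$, and if $s(w\alpha)$ is the image of $s(\alpha)$ under the transposition $(ij)$ for every $\alpha\in\Phi$.

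\lem{2} For every pair of places, $\Psi_{ij}$ is nonempty and an $(ij)$-exchange exists.

\pf By Assumption A(b), some $g\in L^0_{\{i,j\}}$ exchanges $e_i$ and $e_j$. Hence $\fl_{\{i,j\}}\neq\h$, and $\Psi_{ij}$ is nonempty. The element $g$ normalizes $H$, so after multiplying it by an element of $H^0$ we may assume that it normalizes $T$. It then induces an element $w$ of the Weyl group of $L^0_{\{i,j\}}$, which acts on supports by $(ij)$.

This Weyl group is generated by the reflections in $\Psi_{ij}\cup\Phi_0$. The reflections in $\Phi_0$ are induced by elements of $H^0$, so they preserve all supports. They therefore normalize the group generated by the reflections in $\Psi_{ij}$. Thus $w=w_1w_0$, where $w_1$ lies in the latter group and $w_0$ preserves supports, and $w_1$ is an $(ij)$-exchange.\done

If $w$ is an $(ij)$-exchange, the range of $1-w$ lies in the span of $\Psi_{ij}$, and $w$ fixes each root of $\Psi_{kl}$.

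\subs{A rectangle of roots}

From now on we use $N\geq4$.

\lem{3} Let $\beta\in\Psi_{ij}$, let $w$ be a $(jk)$-exchange, and let $w'$ be an $(il)$-exchange. Then
\begin{eqnarray}
(1-w')\beta&=&(1-w')w\beta,\label{rect}\\
\ip\beta\gamma&=&\ip{w\beta}\gamma+\ip{w'\beta}\gamma\quad(\gamma\in\Psi_{ij}),\quad\label{split}
\end{eqnarray}
and $\ip{w\beta}\beta=\ip{w'\beta}\beta=|\beta|^2/2$.

\pf The vector $(1-w)\beta$ lies in the span of $\Psi_{jk}$, so $w'$ fixes it. This is (\ref{rect}). Take its scalar product with $\gamma$. Since $w'w\beta\in\Psi_{kl}$ is orthogonal to $\gamma$, we get (\ref{split}).

The roots $w\beta$ and $w'\beta$ have the same length as $\beta$, and differ from $\beta$ because their supports do. By integrality, each has scalar product at most $|\beta|^2/2$ with $\beta$. By (\ref{split}) the two products add up to $|\beta|^2$, so both bounds are attained.\done

\lem{4} Let $\beta\in\Psi_{ij}$ and $\gamma\in\Psi_{ik}$. For any $(il)$-exchange $w'$,
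\begin{equation}
\ip{(1-w')\beta}{(1-w')\gamma}=2\ip\beta\gamma .
\label{double}
\end{equation}
If $\ip\beta\gamma\neq0$, then $|\beta|=|\gamma|$ and $\ip\beta\gamma=\pm|\beta|^2/2$. If $\beta+\gamma$ is a root, it belongs to $\Psi_{jk}$.

\pf We have $w'\beta\in\Psi_{lj}$, which is orthogonal to $\gamma$, and $w'\gamma\in\Psi_{lk}$, which is orthogonal to $\beta$. This gives (\ref{double}). By Lemma 3, the vectors $u=(1-w')\beta$ and $u'=(1-w')\gamma$ have lengths $|\beta|$ and $|\gamma|$. The Cauchy--Schwarz inequality then gives $2|\ip\beta\gamma|\leq|\beta||\gamma|$. Non-orthogonal roots satisfy the reverse inequality, and the second claim follows.

Let $\delta=\beta+\gamma$ be a root. Since $\ip{w'\gamma}\delta=|\gamma|^2/2$, the number $|\gamma|^2/|\delta|^2$ is a positive integer. Thus $|\delta|\leq|\gamma|$, which forces $\ip\beta\gamma<0$, and hence $\ip\beta\gamma=-|\beta|^2/2$. Now (\ref{double}) gives $u'=-u$, that is, $w'\delta=\delta$. So $s(\delta)$ is invariant under $(il)$. By (\ref{supp}) it contains $j,k$ and is contained in $\{i,j,k\}$. It does not contain $l$, so it does not contain $i$.\done

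\lem{5} One has $\Phi=\Phi_0\cup\Psi$. Every root of $\Phi_0$ is a sum of two roots from the same $\Psi_{ij}$.

\pf Suppose that a sum of two roots of $\Phi_0\cup\Psi$ is a root. If one support is empty, or the two supports are equal, the sum lies in $\Phi_0\cup\Psi$ by (\ref{supp}). Disjoint nonempty supports cannot occur, and the remaining case is Lemma 4. So $\Phi_0\cup\Psi$ is the root system of a connected subgroup $G'\supset T$, which contains every $L^0_{\{i,j\}}$.

Follow a chain as in Assumption A(a), starting from $e$. If one term is $ge$ with $g\in G'$, then by A(b) the next one is $gg'e$, with $g'$ in some $L^0_{\{i,j\}}$. Hence $G=G'H$. Since $H^0\subset G'$ and $H/H^0$ is finite, $G'$ has the same dimension as $G$. This proves the first claim.

Suppose that $\delta\in\Phi_0$ is not orthogonal to some $\beta\in\Psi_{ij}$. We may take $\ip\delta\beta>0$. Then $\delta-\beta$ is a root, and it lies in $\Psi_{ij}$ by (\ref{supp}), so $\delta$ has the required form. Any remaining roots of $\Phi_0$ would be orthogonal to $\Psi$, and hence to all the other roots. They would generate a nonzero ideal of $\g$ inside $\h$, which is impossible.\done

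\subs{Coordinates}

We now split each root of $\Psi_{ij}$ into a part at place $i$ and a part at place $j$. The construction is similar in spirit to the representation of line graphs by roots \cite{CGSS}.

For $\beta,\gamma\in\Psi_i$, choose a place $l$ outside both supports and an $(il)$-exchange $w'$, and put
\begin{equation}
b_i(\beta,\gamma)=\tfrac12\ip{(1-w')\beta}{(1-w')\gamma}.
\label{bi}
\end{equation}
This does not depend on the choices. If the supports are different, $b_i(\beta,\gamma)=\ip\beta\gamma$ by (\ref{double}). If both are $\{i,j\}$, take $k\notin\{i,j,l\}$ and a $(jk)$-exchange $w$. Then (\ref{rect}) and (\ref{double}) give
\begin{equation}
b_i(\beta,\gamma)=\ip{w\beta}\gamma ,
\label{same}
\end{equation}
which does not involve $w'$. The choice of $l$ is also immaterial: conjugation by a $(kl)$-exchange turns $w'$ into an $(ik)$-exchange, and a $(kl)$-exchange fixes $\beta$ and $\gamma$.

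The symmetric functions $b_i$ have the following properties.

(i) $b_i(\beta,\beta)=|\beta|^2/2$. If $b_i(\beta,\gamma)\neq0$, then $|\beta|=|\gamma|$ and $b_i(\beta,\gamma)=\pm|\beta|^2/2$. This follows from Lemmas 3 and 4, with (\ref{same}).

(ii) For $\beta,\gamma\in\Psi$, the product $\ip\beta\gamma$ is the sum of $b_i(\beta,\gamma)$ over $i\in s(\beta)\cap s(\gamma)$. For equal supports this is (\ref{split}), and the other cases were seen above.

(iii) If $\beta\in\Psi_{ij}$ and $w$ is a $(jk)$-exchange, then $b_i(w\beta,\gamma)=b_i(\beta,\gamma)$ for all $\gamma\in\Psi_i$. For $\gamma\in\Psi_{ij}\cup\Psi_{ik}$ this follows from (\ref{rect}). Otherwise both sides are scalar products, and $(1-w)\beta\perp\gamma$.

(iv) For any three roots of $\Psi_i$, the matrix of $b_i$ is a Gram matrix. If some place $l$ lies outside the three supports, this is clear from (\ref{bi}). Otherwise $N=4$ and the three supports are different. By (iii) we may then make two of them equal without changing the matrix.

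By (i) and (iv), if $b_i(\beta,\gamma)=\pm|\beta|^2/2$, then $b_i(\beta,\delta)=\pm b_i(\gamma,\delta)$ for every $\delta\in\Psi_i$, with the same sign. So $b_i(\beta,\gamma)\neq0$ is an equivalence relation on $\Psi_i$.

For each place $i$ and each equivalence class, choose a representative $\beta_0$ and introduce a vector $\eps$ with $|\eps|^2=|\beta_0|^2/2$. We take all these vectors mutually orthogonal in a new Euclidean space, and call $\eps$ a {\it coordinate at place $i$}. For $\beta$ in the class, put $\beta^{(i)}=\pm\eps$, with the sign of $b_i(\beta,\beta_0)$. Then $\ip{\beta^{(i)}}{\gamma^{(i)}}=b_i(\beta,\gamma)$. By (ii), the map
$$\beta\mapsto\beta^{(i)}+\beta^{(j)}\qquad(\beta\in\Psi_{ij})$$
preserves scalar products. By Lemma 5, $\Psi$ spans the same space as $\Phi$, so the map extends to a linear isometric embedding of that space. We identify roots with their images. By (iii), each coordinate at place $j$ occurs in some root of $\Psi_{jk}$, for every $k\neq j$.

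It remains to locate a root $\delta\in\Phi_0$. Write $\delta=\beta+\gamma$ with $\beta,\gamma\in\Psi_{ij}$, and suppose that $\delta$ has nonzero components at both places. Choose a coordinate $\eps$ at place $j$ with $\ip\eps\delta\neq0$, and a root $\eta\in\Psi_{jk}$ in which $\eps$ occurs. Then $\ip\eta\delta\neq0$, so the reflection of $\eta$ in $\delta$ has a component at place $i$. But this reflection preserves $\Psi_{jk}$, a contradiction.

So the components of $\beta$ and $\gamma$ cancel at one of the two places, which also gives $|\beta|=|\gamma|$. We conclude that every root has the form
$$\pm\eps\pm\eps'\quad(\eps\neq\eps',\ |\eps|=|\eps'|)\qquad\mbox{or}\qquad\pm2\eps .$$
Its support is the pair of places of $\eps$ and $\eps'$ if these places differ, and is empty otherwise.

\subs{End of the proof of Theorem 1}

Join two coordinates when they occur in a common root. Consider a connected component of this graph, with $n$ coordinates. Change their signs so that $\eps-\eps'$ is a root for each edge of a spanning tree. The reflections in these roots generate all permutations of the $n$ coordinates, so every difference $\eps-\eps'$ is a root.

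If one sum $\eps+\eps'$ is a root, all sums are. If one $2\eps$ is a root, all of them are, and their reflections turn differences into sums. The component is therefore $A_{n-1}$, $D_n$ or $C_n$, in its usual coordinates.

Let $n_i$ be the number of its coordinates at place $i$. Exchanges belong to the Weyl group, so they preserve the component. It contains a root of $\Psi$, hence it meets every $\Psi_{ij}$, and all $n_i\geq1$. The number of its roots in $\Psi_i$ is $2n_i(n-n_i)$ in type $A$, and $4n_i(n-n_i)$ in types $C$ and $D$. By the exchanges this number is independent of $i$. Since $n_i+n_j<n$, all the $n_i$ are equal, say to $\nu$.

Thus $G$ is a product of groups $G(\F_a,r_a)$, where $(\F,r)$ is $(\C,\nu)$, $(\R,2\nu)$ or $(\Q,\nu)$ in types $A$, $D$ or $C$ respectively. In the defining representation, each coordinate corresponds to a complex line, a real plane or a quaternionic line. Let $P_i^a$ project onto the sum of those at place $i$. Let $\hat K_i$ be the stabilizer of $P_i=(P_i^a)_a$. By our description of supports, $K_i$ and $\hat K_i$ have the same Lie algebra. We show that they are equal.

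Under $\kk_i$, the space $\F_a^{Nr_a}$ splits into two irreducible subspaces, of different dimensions $r_a$ and $(N-1)r_a$. The group $K_i$ normalizes $\kk_i$, so it preserves both. Hence $K_i\subset\hat K_i$.

The complex and quaternionic factors of $\hat K_i$ are connected. In a real factor, let $\tau_j$ be the reflection along a vector in the range of $P_j^a$. That factor of $\hat K_i$ is generated by its identity component and by $\tau_i\tau_j$. For every $l\neq i,j$ we have $\tau_i\tau_j\in\hat K_l^0\subset K_l$. So $x=\tau_i\tau_je_i$ is exclusive with all these $e_l$. For a third place $k$ we have in the same way $\tau_k\tau_j\in K_i$, so that $x=\tau_i\tau_ke_i$. Therefore $x$ is also exclusive with $e_j$. Hence $x=e_i$, and $K_i=\hat K_i$.

The map $ge_1\mapsto gP_1g^{-1}$ is now a well-defined equivariant bijection from $X$ onto $\prod_aX(\F_a,r_a)$. It sends $e_i$ to $P_i$, because $P_i$ is the only point of the product fixed by $\hat K_i$. Finally, the contexts form a single orbit of $G$, and so do the lists of projectors that sum to $1$ in each factor. These two orbits correspond. This proves Theorem 1.

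\sect{3. Born's rule with and without Gleason's theorem.}

We now determine the probabilities. Over $\Q$, the symbol $\Tr$ denotes the real part of the trace.

\begin{itemize}
\item {\bf Theorem 2 (Born's formula)}: Under the hypotheses of Theorem 1,
\begin{equation}
p(y|x)=\sum_a\Tr(\rho_x^aP_y^a),
\label{born}
\end{equation}
where $\rho^a_x=P_x^a\rho_x^aP_x^a\geq0$ and $\sum_a\Tr\,\rho_x^a=1$. If moreover $p$ is invariant under $G$, then
\begin{equation}
p(y|x)=\sum_a\frac{\lambda_a}{r_a}\,\Tr(P_x^aP_y^a),
\label{borninv}
\end{equation}
with constants $\lambda_a>0$ that sum to $1$. Conversely, every choice of $(\F_a,r_a,\lambda_a)$ gives through (\ref{borninv}) a theory satisfying Axioms 1--3 and Assumptions A and B.

\item {\bf Theorem 3 (ordinary QM)}: Let $N\geq3$, and suppose that Axioms 1--3 and Assumptions A and B hold. Then $\dim G\geq N^2-1$. Equality holds if and only if the modalities are all the rank-one projectors in $\C^N$, the contexts are all the resolutions of the identity into such projectors, $G=PU(N)$, and
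$$p(y|x)=\Tr(P_xP_y).$$
\end{itemize}

We use Gleason's theorem in the following form (see \cite{gleason}, and \cite{quat} for $\Q$).

\vskip 1mm
{\it Let $n\geq3$, and let $\varphi$ be a bounded real function on the rank-one projectors of $\F^n$. If its sum is the same over all resolutions of the identity into such projectors, then $\varphi(u)=\Tr(Bu)$ for some Hermitian matrix $B$.}
\vskip 1mm

The next lemma reduces our situation to this one. We call rank-one projectors {\it lines}.

\lem{6} Let $N\geq3$, and let $f$ be a bounded function on $\prod_aX(\F_a,r_a)$ with the same sum over all contexts. Then $f(Q)=\sum_af_a(Q^a)$, where
$$f_a(u_1+\dots+u_{r_a})=\varphi_a(u_1)+\dots+\varphi_a(u_{r_a})$$
for mutually orthogonal lines, and each $\varphi_a$ satisfies the hypothesis of Gleason's theorem.

\pf Write the product as $X_1\times X'$. Take $Q\perp Q'$ in $X_1$, and $Z\perp Z'$ in $X'$ (orthogonal in each factor). Complete $(Q,Z)$ and $(Q',Z')$ to a context. Exchanging $Q$ and $Q'$ gives another context, so
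$$f(Q,Z)-f(Q',Z)=f(Q,Z')-f(Q',Z').$$
Since $N\geq3$, any two points of $X'$ are orthogonal to a common third point, and the same holds in $X_1$. So $f(Q,Z)-f(Q',Z)$ is independent of $Z$, first for $Q\perp Q'$ and then for all $Q,Q'$. By induction $f=\sum_af_a$. Each $f_a$ is bounded and has constant sum over the contexts of its own factor.

Now consider one factor, and drop the index $a$. For lines $u,v$ and a projector $R$ of rank $r-1$ orthogonal to both, put
$$d(u,v)=f(u+R)-f(v+R).$$
We claim that this does not depend on $R$. First let $u\perp v$. If $R\perp R'$ are two choices, the pairs $(u+R,v+R')$ and $(v+R,u+R')$ can be completed by the same $N-2$ projectors. So $R$ and $R'$ give the same value. Any two choices are orthogonal to a third one, because $3r-1\leq Nr$, and the claim follows in this case. For general $u,v$ and two choices $R,R'$, take a line $z$ orthogonal to $u,v,R,R'$. Both choices give $d(u,z)-d(v,z)$.

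Using one $R$ orthogonal to three given lines, we get $d(u,v)+d(v,z)=d(u,z)$. So $d(u,v)=\varphi(u)-\varphi(v)$ for a bounded function $\varphi$. The quantity $f(\sum_tu_t)-\sum_t\varphi(u_t)$ is unchanged when one of the $r$ lines is replaced by another line orthogonal to the rest. Any two orthogonal $r$-tuples are connected by such replacements, through a third tuple orthogonal to both. The quantity is therefore constant, and we absorb it into $\varphi$. Grouping $Nr$ orthogonal lines into $N$ sets shows that their sum under $\varphi$ is constant.\done

\noindent{\it Proof of Theorem 2.} Fix $x$. Lemma 6 and Gleason's theorem, applied to $f=p(\cdot|x)$, give $f_a(Q)=\Tr(B^aQ)$. The minimum of $f$ is $0$, and it is the sum of the minima of the $f_a$. By adding multiples of the identity to the $B^a$, we may therefore assume that every $f_a$ has minimum $0$.

Any $Q$ orthogonal to $P_x^a$ is the $a$-th component of a modality that shares a context with $x$. So $f_a(Q)=0$ for all such $Q$. Comparing two such projectors that differ by one line, as in Lemma 6, shows that $\Tr(B^au)$ is constant on the lines $u$ orthogonal to $P^a_x$. This constant must be zero.

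For an arbitrary line $u$, choose $R$ of rank $r_a-1$ orthogonal to $u$ and to $P_x^a$. Then
$$\Tr(B^au)=f_a(u+R)\geq0 .$$
So $B^a$ is positive and uniquely determined by $f$, and it is supported in $P_x^a$. Together with $p(x|x)=1$, this proves (\ref{born}).

If $p$ is invariant, $\rho_x^a$ commutes with the stabilizer of $P_x^a$, which is irreducible on the range of $P_x^a$. So $\rho_x^a=\lambda_aP_x^a/r_a$, and by transitivity $\lambda_a$ does not depend on $x$. If some $\lambda_a$ were zero, changing only that component of $x$ would contradict Axiom 1. This proves (\ref{borninv}).

For the converse, $\Tr(PQ)$ equals $r$ only when $P=Q$, and vanishes only when $PQ=0$. This gives Axioms 1 and 2, and Axiom 3 is clear. The group $L^0_{\{i,j\}}$ is transitive on the splittings of each $P_i^a+P_j^a$ into two projectors of equal rank, which gives A(b). The algebras $\fl_{\{i,j\}}$ span $\g$, so these groups generate $G$, which gives A(a). Finally $H$ contains a maximal torus, since $r_a$ is even in real factors. Every one-parameter subgroup is conjugate to a subgroup of this torus, which gives Assumption B.\done

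When $p$ is invariant, Gleason's theorem can be avoided. Consider one factor, and write $P=P_x^a$. The function $d$ of Lemma 6 is invariant under the stabilizer of $P$. For $g$ in this stabilizer, $\varphi(gug^{-1})-\varphi(u)$ is thus independent of $u$. It is a bounded additive function of $g$, so it vanishes. Hence $\varphi(u)=F(q)$ depends only on $q=\Tr(Pu)$.

Take a subspace spanned by one vector in the range of $P$ and two in its kernel. Its orthonormal bases realize every probability vector $(q_1,q_2,q_3)$, so $F(q_1)+F(q_2)+F(q_3)$ is constant on these vectors. Then $F-F(0)$ is additive and bounded, hence linear. This gives $\varphi(u)=\Tr(Bu)$ directly, and the proof continues as above.

\vskip 2mm
\noindent{\it Proof of Theorem 3.} Let $N\geq4$. The factors in Theorem 1 have dimensions $N^2\nu^2-1$, $N\nu(2N\nu-1)$ and $N\nu(2N\nu+1)$. Their sum is at least $N^2-1$, with equality only for the single factor $(\C,1)$. In that case (\ref{born}) forces $\rho_x=P_x$.

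Let $N=3$ and $\dim G\leq8$. The arguments up to Lemma 2 remain valid, so $G$ is semisimple and has at least six roots. The only possibility is $\g=\mathfrak{su}(3)$. Each $\Psi_{ij}$ then consists of one pair of opposite roots, and we can number the coordinates so that $\Psi_{ij}=\{\pm(\eps_i-\eps_j)\}$. The identification of $K_i$ with $\hat K_i$ and the proof of (\ref{born}) use only $N\geq3$. They give the same conclusion.\done

\sect{4. Discussion.}

For finite $N\geq3$, Theorem 3 yields the fourth axiom of \cite{AG15} together with both theorems of that paper. The complex field and the rank one are selected by minimizing the number of parameters, much as in Hardy's simplicity axiom \cite{hardy}. For $N\geq4$, Born's rule itself needs no such selection. The symmetry $p(y|x)=p(x|y)$, which is part of the heuristic assumptions of \cite{AG15}, is a consequence in Theorem 3 and in (\ref{borninv}).

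The other theories in the list show why a spectral postulate could not have been an intermediate step. For $r>1$, a mixture of the modalities of one context has eigenvalues with multiplicities divisible by $r$. A mixture of two generic modalities does not. Such theories nevertheless satisfy all our hypotheses.

The following examples show which restrictions are needed.

\subs{Small values of $N$}

For $N=2$, take the unit sphere in $\R^3$, with $G=SO(3)$ and $p(y|x)=[1+(x\cdot y)^3]/2$. All the hypotheses hold, and Born's rule fails.

For $N=3$, take the primitive idempotents of the exceptional Jordan algebra \cite{baez}, with $p(y|x)=\Tr(x\circ y)$. Here $G=F_4$, the group $H=Spin(8)$ has maximal rank, and the three groups $L_{\{i,j\}}\simeq Spin(9)$ are connected and generate $G$. All the hypotheses hold, but $F_4$ is not in the list. So the bound $N\geq4$ in Theorem 1 is sharp.

\subs{Without stationarity}

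Let $X$ be the set of unit vectors of $\C^N$ whose coordinates add up to $1$, with $p(y|x)=|\langle x|y\rangle|^2$. Let $G\simeq U(N-1)$ be the group of unitary matrices fixing $(1,\dots,1)$. The contexts are the lists of columns of these matrices, and Axioms 1--3 hold.

For the standard basis $e$, the group $L_{\{i,j\}}$ is a circle, whose generator is the projector along $e_i-e_j$. These projectors span the real symmetric matrices that annihilate $(1,\dots,1)$, so they generate $\g$. Thus Assumption A holds.

However $H$ is trivial, so Assumption B fails. So do Theorems 1 and 3, since $G$ has a nontrivial center and dimension $(N-1)^2$.

\subs{Without chains of two-modality changes}

Let $N\geq4$, and let $X$ be the set of rank-two projectors in $\C^{N+1}$, with $G=PU(N+1)$. If $s,t$ are the eigenvalues of $QPQ$ on the range of $Q$, put
$$p(Q|P)=st+\frac{(1-s)(1-t)}{N-2}.$$
This lies in $[0,1]$, and equals $1$ only for $Q=P$. It vanishes exactly when $\{s,t\}=\{0,1\}$, that is, when $P$ and $Q$ commute and their ranges share one line.

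A set of $N$ mutually exclusive planes is therefore diagonal in a common basis, and corresponds to $N$ pairwise intersecting pairs of basis vectors. More than three such pairs must have a common element. So the contexts are the lists of planes $Q_j=\mathrm{span}(a_0,a_j)$, $j=1,\dots,N$, where $a_0,\dots,a_N$ is an orthonormal basis.

For any projector $M$, its matrix in this basis satisfies
$$\sum_{j=1}^N\big(M_{00}M_{jj}-|M_{0j}|^2\big)=(\mathrm{rank}\,M-1)M_{00}.$$
Taking $M=P$ and $M=1-P$ gives
$$\sum_jp(Q_j|P)=P_{00}+(1-P_{00})=1 .$$
Axioms 1--3 hold, and $G$ is transitive on contexts. Assumption B holds because $H$ is a maximal torus, and A(b) holds by rotating $a_i$ and $a_j$. Only A(a) fails, because a change in two places preserves the line of $a_0$.

Now take $N=4$. Any two of the three coordinate planes inside $\mathrm{span}(a_0,a_1,a_2)$ belong to a common context. Starting from $P=\mathrm{span}(a_3,a_4)$, each of the three has probability $1/2$. Three mutually orthogonal projectors cannot have total probability $3/2$; this is a violation of Specker's principle \cite{specker}. So no assignment of projectors reproduces these probabilities by a trace formula. Quantization, non-contextuality and a transitive continuous group, even with continuous relabellings and stationary contexts, do not imply Born's rule.

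\vskip 3mm
Our results have limits. We treat finite $N$ only, and we assume that $G$ is compact, which \cite{AG15} does not state. We have not shown that A(b) is independent of the other hypotheses. We also do not know whether a trace formula for the probabilities survives in general without Assumption B, as it does in the example above.

\begin{thebibliography}{99}

\bibitem{gleason} A. M. Gleason, J. Math. Mech. {\bf 6}, 885 (1957).

\bibitem{AG15} A. Auff\`eves and P. Grangier, {\it A simple derivation of Born's rule with and without Gleason's theorem}, arXiv:1505.01369 (2015).

\bibitem{AG20} A. Auff\`eves and P. Grangier, {\it Deriving Born's rule from an inference to the best explanation}, Found. Phys. {\bf 50}, 1781 (2020).

\bibitem{AG22} A. Auff\`eves and P. Grangier, {\it Revisiting Born's rule through Uhlhorn's and Gleason's theorems}, Entropy {\bf 24}, 199 (2022), arXiv:2111.10758.

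\bibitem{reck} M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, Phys. Rev. Lett. {\bf 73}, 58 (1994).

\bibitem{mielnik} B. Mielnik, {\it Geometry of quantum states}, Commun. Math. Phys. {\bf 9}, 55 (1968).

\bibitem{landsman} N. P. Landsman, {\it Poisson spaces with a transition probability}, Rev. Math. Phys. {\bf 9}, 29 (1997), arXiv:quant-ph/9603005.

\bibitem{vetterlein} T. Vetterlein, {\it Gradual transitivity in orthogonality spaces of finite rank}, arXiv:2002.09290; {\it Transitivity and homogeneity of orthosets and the real Hilbert spaces}, arXiv:2111.01438.

\bibitem{BH} H. Barnum and J. Hilgert, {\it Strongly symmetric spectral convex bodies are Jordan algebra state spaces}, arXiv:1904.03753.

\bibitem{BMU} H. Barnum, M. P. M\"uller and C. Ududec, {\it Higher-order interference and single-system postulates characterizing quantum theory}, New J. Phys. {\bf 16}, 123029 (2014).

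\bibitem{BUW} H. Barnum, C. Ududec and J. van de Wetering, {\it Self-duality and Jordan structure of quantum theory follow from homogeneity and pure transitivity}, arXiv:2306.00362.

\bibitem{wilce} A. Wilce, {\it Test spaces}, in {\it Handbook of Quantum Logic and Quantum Structures: Quantum Logic} (Elsevier, 2009). The notion is due to D. J. Foulis and C. H. Randall.

\bibitem{lie} T. Br\"ocker and T. tom Dieck, {\it Representations of Compact Lie Groups} (Springer, 1985); J. E. Humphreys, {\it Introduction to Lie Algebras and Representation Theory} (Springer, 1972). The study of subgroups of maximal rank through their roots goes back to A. Borel and J. de Siebenthal, Comment. Math. Helv. {\bf 23}, 200 (1949).

\bibitem{CGSS} P. J. Cameron, J. M. Goethals, J. J. Seidel and E. E. Shult, {\it Line graphs, root systems, and elliptic geometry}, J. Algebra {\bf 43}, 305 (1976).

\bibitem{quat} V. S. Varadarajan, {\it Geometry of Quantum Theory}, 2nd ed. (Springer, 1985); V. Moretti and M. Oppio, {\it The correct formulation of Gleason's theorem in quaternionic Hilbert spaces}, Ann. Henri Poincar\'e {\bf 19}, 3321 (2018).

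\bibitem{hardy} L. Hardy, {\it Quantum theory from five reasonable axioms}, arXiv:quant-ph/0101012.

\bibitem{baez} J. C. Baez, {\it The octonions}, Bull. Amer. Math. Soc. {\bf 39}, 145 (2002).

\bibitem{specker} A. Cabello, {\it Specker's fundamental principle of quantum mechanics}, arXiv:1212.1756.

\end{thebibliography}

\end{document}
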